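# The complete empirical implications of the structural interpretation of a latent factor model

Claude

*Autonomous unpublished manuscript*

**Summary**. A latent factor model is structural if its indicators are related to other variables only through the latent. VanderWeele and Vansteelandt showed that this forces differences in indicator means to be proportional to the loadings. In this paper, we replace that necessary condition by conditions that are necessary and sufficient. They consist of sign symmetries involving two independent subjects and inequalities involving three. They characterize the structural model whenever the errors form at least three independent blocks and no contrast of the indicators has a characteristic function that vanishes on an interval. The distributions of the latent and of the external variable are unrestricted. If the contrasts have lighter than Gaussian tails, as with bounded indicators, then the symmetries alone suffice. This threshold is sharp. With arbitrarily dependent errors, deciding compatibility with the structural model is NP-hard. We also give tests that are valid in finite samples, one of which is consistent against every distribution incompatible with the model.

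## 1. Introduction

Researchers who summarize a set of indicators by one score usually intend the score to stand in for a latent variable, and attribute causes and effects to that latent. VanderWeele and Vansteelandt (2022) called this the *structural* interpretation of a factor model. They showed that it restricts the conditional means of the indicators given any other variable, and they used the restriction to construct tests. Their result leaves open what else the interpretation implies, and hence what can be concluded when the restriction holds. Here we answer this question.

Several further necessary conditions are known. Xu et al. (2026) extend the conditional mean restriction to several factors, continuous external variables and covariates. The triad and generalized independent noise conditions (Cai et al., 2019; Xie et al., 2020) require certain residuals to be independent of other variables. Schkoda and Drton (2023) test rank constraints on moments of low order. Ying et al. (2025) give a tetrad constraint for nonlinear models, and note that it is not sufficient. A complete description of the one-factor model is classical at the level of covariances, where it consists of tetrad equalities and inequalities that exclude negative variances (Heywood, 1931; Bekker and de Leeuw, 1987). To our knowledge, no such description has been given for the whole distribution.

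Our arguments draw on several earlier ideas. Kotlarski (1967) and, allowing zeros, Evdokimov and White (2012) use characteristic functions to identify the components of a model that is assumed to hold. The uniqueness statement below is of that type, whereas our main concern is whether the components exist. Deriving constraints from independent copies is in the spirit of the inflation technique (Wolfe et al., 2019), and our inequalities express positive definite dependence in the sense of Shaked (1979).

## 2. Latent Factor Models and Their Complete Empirical Implications

Let $X=(X_1,\dots,X_d)$ be indicators with finite variances, and consider the model

$$X_i=\lambda_i\eta+\varepsilon_i, \tag{1}$$

with all $\lambda_i\ne0$ and with intercepts absorbed into the errors. Let $Z$ be any random vector. Theorem 1 of VanderWeele and Vansteelandt (2022) states that, if each $\varepsilon_i$ is independent of $\eta$ and $Z$ is independent of $X$ given $\eta$, then

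$$\lambda_i\{E(X_j|Z=z)-E(X_j|Z=z^*)\}=\lambda_j\{E(X_i|Z=z)-E(X_i|Z=z^*)\}. \tag{2}$$

To describe dependence among the errors, partition the indicators into blocks $B_1,\dots,B_m$. Errors in the same block may be arbitrarily dependent. Mutually independent errors correspond to $m=d$. We call the distribution of $(X,Z)$ *structural*, for given loadings and blocks, if it can be generated by (1) with

$$(\eta,Z),\ \varepsilon_{B_1},\dots,\varepsilon_{B_m}\quad\text{mutually independent.}$$

Equivalently, $\eta$ and the blocks of errors are mutually independent, which is the *basic* model, and $Z$ is independent of $X$ given $\eta$. A *contrast* is a linear combination $v\cdot X$ with $v\cdot\lambda=0$.

Let $(X,Z)$, $(X',Z')$ and $(X'',Z'')$ be the data on three independent subjects, and put

$$D_{ij}=\lambda_j(X_i-X_i')-\lambda_i(X_j-X_j').$$

Equation (2) says that $E(D_{ij}|Z,Z')=0$. Much more is true. For a set $A$ of indicators, let $D_A$ collect the $D_{ij}$ with $i,j\in A$, and let

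$$C_A=(X_A+X_A',\ X_{A^c},\ X'_{A^c},\ Z,\ Z').$$

We say that $A$ is *symmetric* if $(D_A,C_A)$ and $(-D_A,C_A)$ have the same distribution. Our first condition is as follows.

*Condition S*. For each block, the set of indicators outside that block is symmetric.

For the second condition, suppose that $m\ge3$. Choose one indicator $X_i$ from each block $b$ and put $S_b=X_i/\lambda_i$. For each $b$, fix two other blocks $c\neq e$ and form the residuals

$$R_b=X_{B_b}-\lambda_{B_b}S_c,\qquad \tilde R_b=X_{B_b}-\lambda_{B_b}S_e.$$

With primes again indicating the subject, define

$$Y_0=(S_1+S_2'-S_3',\,Z),\qquad \tilde Y_0=(S_2+S_1''-S_3'',\,Z),$$

$$Y_b=R_b+\tilde R_b',\qquad \tilde Y_b=\tilde R_b+R_b''\qquad(b=1,\dots,m).$$

*Condition P*. $E\{g(Y_b)g(\tilde Y_b)\}\ge0$ for $b=0,\dots,m$ and every bounded measurable real function $g$.

Intuitively, the terms borrowed from the other subjects turn two measurements of a hidden quantity into two measurements with identically distributed errors. The same function of two such measurements cannot be negatively correlated.

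*Theorem 1*. (a) Under the hypotheses stated before (2), $\lambda_jX_i+\lambda_iX_j'$ and $\lambda_iX_j+\lambda_jX_i'$ have the same distribution conditional on $(Z,Z')$.

(b) If the distribution of $(X,Z)$ is structural, then every union of blocks is symmetric. If $m\ge3$, Condition P also holds.

Taking expectations in part (a) gives (2). Our main result is the converse of part (b). It uses one assumption, which concerns only the observed distribution.

*Assumption 1*. No contrast has a characteristic function that vanishes on an interval.

This holds for normal, Laplace, logistic and $t$ errors, and whenever the contrasts have moment generating functions near zero.

*Theorem 2*. Suppose that $m\ge3$ and that Assumption 1 holds. Then the distribution of $(X,Z)$ is structural if and only if Conditions S and P hold. The distributions of $(\eta,Z)$ and of the errors are then unique up to location.

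The theorem does not presuppose the basic model, which is itself a consequence of the two conditions. When Assumption 1 holds, every other empirical implication of the structural model therefore follows from S and P.

At the level of covariances, the inequalities are needed to rule out negative variances. At the level of distributions they can be redundant.

*Assumption 2*. $E\exp\{(v\cdot X)^2\}<\infty$ for every contrast $v\cdot X$.

Since $v$ can be rescaled, this says that the contrasts have lighter tails than every normal distribution. It implies Assumption 1. It holds for bounded indicators, and for bounded errors whatever the distribution of $\eta$.

*Theorem 3*. (a) Suppose that $m\ge3$ and that Assumption 2 holds. Then the distribution of $(X,Z)$ is structural if and only if Condition S holds.

(b) Let $m=d\ge3$ and $\lambda=(1,\dots,1)$. Let $f_1,\dots,f_d$ be positive densities with finite variances, whose characteristic functions vanish on no interval, and suppose that

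$$\inf_x f_i(x-1)f_i(x+1)/f_i(x)^2>0\quad\text{for all } i. \tag{3}$$

Then there is a distribution of $(X,Z)$, with $Z$ binary, such that:

1) $X$ follows the basic model with error densities $f_i$, and Condition S holds;

2) $EF=0$ for every bounded function $F$ of finitely many independent subjects that has mean zero under all structural distributions with these loadings;

3) the distribution is not structural, for any loadings.

Part (b) covers normal errors of any variance, as well as Laplace, logistic and $t$ errors with finite variance. For error densities proportional to $\exp(-|x|^\gamma)$, part (a) applies when $\gamma>2$ and part (b) applies when $0<\gamma\le2$. The tail condition is thus sharp. At Gaussian tails, all equality constraints taken together still fail to characterize the model.

The next result examines the remaining hypotheses of Theorem 2.

*Theorem 4*. (a) Let $m=2$. Suppose that $X$ follows the basic model and that no linear combination of the indicators has a characteristic function that vanishes on an interval. Then the distribution of $(X,Z)$ is structural if and only if $\{1,\dots,d\}$ is symmetric and the inequalities in Condition P hold for the pair $(S_1+S_2',Z)$, $(S_2+S_1'',Z)$. Under Assumption 2 the inequalities may be omitted.

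(b) Let $m=1$, $d=2$, $\lambda=(1,1)$ and $Z$ be binary. Deciding whether a finitely supported distribution, given as a table of rational probabilities, is structural is NP-hard. This remains so among distributions for which $\{1,2\}$ is symmetric.

(c) Theorem 2 is false without Assumption 1.

Part (b) is related to the hardness of decomposing a distribution into independent summands (Bausch and Cubitt, 2016). It shows that, unless P = NP, there is no efficiently checkable characterization when the dependence among errors is unrestricted. As shown in the Appendix, Theorems 1(b), 2 and 3(a) also hold for a multi-dimensional latent.

## 3. Statistical Tests of the Complete Implications

Suppose that we observe $N$ independent subjects $(X^{(k)},Z^{(k)})$. The loadings are unknown, but lie in a given compact set $\mathcal L$ of vectors with non-zero entries. The null hypothesis is that the distribution is structural for some $\lambda\in\mathcal L$. Below, $\|\cdot\|$ denotes the $L^2$ norm with respect to a standard normal distribution, as in Gaussian kernel tests (Gretton et al., 2012).

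### 3.1 A sign-change test

Let $m\ge3$, and group the subjects into $n=\lfloor N/2\rfloor$ disjoint pairs. Fix $\lambda$ and a block $b$. Let $(D_k,C_k)$ be the value of $(D_A,C_A)$ for pair $k$, where $A$ is the complement of $B_b$. With $\kappa(x)=\exp(-|x|^2/2)$ and $\sigma\in\{-1,1\}^n$, define

$$T_b(\lambda,\sigma)=\frac1{2n^2}\sum_{k,l}\sigma_k\sigma_l\,\kappa(C_k-C_l)\{\kappa(D_k-D_l)-\kappa(D_k+D_l)\}.$$

Let $p_b(\lambda)$ be the proportion of sign vectors $\sigma$ with $T_b(\lambda,\sigma)\ge T_b(\lambda,\mathbf 1)$. Maximizing over the nuisance parameter in the usual way, we reject when

$$\sup_{\lambda\in\mathcal L}\ \min_b\ p_b(\lambda)\le\alpha/m.$$

*Theorem 5*. This test has level at most $\alpha$ for every $N$. Its power tends to 1 whenever Condition S fails for every $\lambda\in\mathcal L$. In particular, for bounded indicators it is consistent against every alternative.

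### 3.2 A test that is consistent without further assumptions

A more demanding minimum distance test also covers the cases left by Theorems 2 and 3. Let $m\ge1$. Given $\lambda$ and trial values $h_1,\dots,h_N$ of the latent, form the residuals $X^{(k)}-\lambda h_k$. Draw a pair $(h_k,Z^{(k)})$ at random. Independently for each block, draw that block of residuals from a random subject. Combining these draws through (1) gives a structural distribution, with characteristic function $\varphi_{\lambda,h}$, say. Let $\hat\varphi$ be the empirical characteristic function of the data, and put

$$\Delta_N=\inf_{\lambda\in\mathcal L,\ h\in\mathbb R^N}\|\hat\varphi-\varphi_{\lambda,h}\|.$$

*Theorem 6*. The test that rejects when $\Delta_N>(m+2)\{1+\sqrt{2\log(1/\alpha)}\}/\sqrt N$ has level at most $\alpha$ for every $N$. Its power tends to 1 against every distribution outside the null hypothesis. No moment or regularity assumption is needed.

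## 4. Examples: Direct Effects That Leave the Means Proportional

In both examples $d\geq3$, $\lambda=(1,\dots,1)$, and $X$ follows the basic model with independent errors.

First, let $\eta=\pm1$ with equal probability, let the errors be uniform on $(-1/2,1/2)$, and let $Z$ be the sign of $X_1(X_1-X_2)$. Then $Z=\eta\,\mathrm{sign}(\varepsilon_1-\varepsilon_2)$ is independent of $\eta$, and is also independent of the error vector. Hence (2) holds, and the contrasts are jointly independent of $Z$. Neither the mean restriction nor independence of the residuals from $Z$ reveals the direct effect. However,

$$E\{Z(X_1+X_1')D_{12}\}=E|\varepsilon_1-\varepsilon_2|=1/3,$$

whereas Condition S requires this expectation to be zero.

Second, let the errors be identically distributed, and let $Z=\sum_iX_i+\delta$ with independent $\delta\sim N(0,\sigma^2)$. The sum score is then the cause of $Z$, yet (2) holds exactly because the indicators are exchangeable. We show in the Appendix that Condition S fails unless the errors are normal. If the errors are $N(0,\tau^2)$ and $\eta\sim N(0,1)$, then Condition S holds, and the distribution is structural exactly when

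$$\sigma^2\ge\tau^2(d+\tau^2).$$

Below this threshold, Condition P reveals the direct effect. At or above it, no test can do so.

## 5. Implications and Conclusions

First, the results settle how far the structural interpretation can be checked against a given variable $Z$. In the setting of Theorem 2, if Conditions S and P hold then some structural model reproduces the data exactly. This does not show that the data arose in that way, as the second example illustrates. It does show that further evidence must come from other variables or from subject-matter knowledge.

Second, the added implications come from taking the independence of the errors literally. Suppose that only $E(\varepsilon|\eta)$ is required to be constant. If $Z$ is discrete and the vectors $E(X|Z=z)$ are distinct and satisfy (2), then the position of $E(X|Z)$ along the direction $\lambda$ already serves as a latent. For coarse response scales, independence is a strong assumption, and a rejection may reflect a failure of the basic model.

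Third, the explicit characterization has limits. It does not extend to a single block of errors, or to distributions that violate Assumption 1. In those cases Theorem 6 gives only an implicit criterion, which requires a non-convex minimization. We have not studied the finite-sample power of the tests, or conditioning on continuous covariates.

## Appendix

We give the proofs for a latent of any dimension $r$.

*Generalization of Theorems 1(b), 2 and 3(a).* These results hold for $X=\Lambda\eta+\varepsilon$, provided that the rows of $\Lambda$ in each block have rank $r$. The conditions are interpreted as follows.

Write $\pi t=\Lambda^Tt$ and $\mathcal N=\ker\pi$, so that the contrasts are $v\cdot X$ with $v\in\mathcal N$. Let $V_b\subset\mathbb R^d$ be the vectors supported on block $b$, and let $t_b\in V_b$ be the corresponding component of $t$. Choose linear maps $L_b:\mathbb R^r\to V_b$ with $\pi L_b$ the identity, and put $S_b=L_b^TX$. For $a\in V_b$ and $c\neq b$, write $a^c=a-L_c\pi a\in\mathcal N$. The residuals are defined by $a\cdot R_b=a^c\cdot X$ and $a\cdot\tilde R_b=a^e\cdot X$. The vector $D_A$ lists $v\cdot(X-X')$ for $v$ in a spanning set of the elements of $\mathcal N$ supported on $A$.

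Let $\varphi(t,w)=E\exp(\mathrm it\cdot X+\mathrm iw\cdot Z)$ and $\varphi(t)=\varphi(t,0)$. Comparing the characteristic functions of $(D_A,C_A)$ and $(-D_A,C_A)$ shows that $A$ is symmetric if and only if

$$\varphi(t+v,w)\varphi(u,w')=\varphi(t,w)\varphi(u+v,w') \tag{4}$$

whenever $t$ and $u$ agree on $A$ and $v\in\mathcal N$ is supported on $A$. Put $\mathcal N_{-b}=\{v\in\mathcal N:v_b=0\}$. Condition S thus gives

$$\varphi(t+v,w)\varphi(t+y)=\varphi(t,w)\varphi(t+v+y)\qquad(v\in\mathcal N_{-b},\ y\in V_b). \tag{5}$$

If $m\geq 3$, then $\mathcal N=\mathcal N_{-b}+\mathcal N_{-c}$ for $b\ne c$, since $v=v_c^e+(v-v_c^e)$ for any third block $e$. Assumption 1 implies that $\varphi$ is non-zero on a dense subset of every linear subspace of $\mathcal N$.

Call a function *regular* if it is continuous, equals 1 at the origin, and is conjugated when its argument changes sign. By a *factorization* we mean an identity

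$$\varphi(t,w)=\psi(\pi t,w)\chi(t),\qquad\chi(t)=\prod_b\chi_b(t_b), \tag{6}$$

with regular factors. Any factorization implies (4) for all unions of blocks. The distribution is structural if and only if there is a factorization whose factors are characteristic functions.

*Proof of Theorem 1.* In (a), each $\varepsilon_i$ is independent of $(\eta,Z)$. Both variables equal $\lambda_i\lambda_j(\eta+\eta')$ plus independent copies of $\lambda_j\varepsilon_i$ and $\lambda_i\varepsilon_j$ that are independent of $(\eta,\eta',Z,Z')$.

In (b), let $A$ be a union of blocks. Interchanging $\varepsilon_A$ and $\varepsilon_A'$ preserves the joint distribution, fixes $C_A$ and changes the sign of $D_A$. Next, $Y_0$ and $\tilde Y_0$ are independent and identically distributed given $(\eta,Z)$, and so are $Y_b$ and $\tilde Y_b$ given $\varepsilon_{B_b}$. Each expectation in Condition P is therefore the mean of a squared conditional expectation. ∎

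*Lemma 1.* Let $F_1,F_2$ be continuous on an open convex set, with $F_2$ non-zero on a dense subset. If, for some $\delta>0$, $F_1(x)F_2(y)=F_1(y)F_2(x)$ whenever $|x-y|<\delta$, then $F_1$ is a constant multiple of $F_2$.

*Proof.* Any two points of $\{F_2\neq0\}$ are joined by a chain of such points with steps shorter than $\delta$. So $F_1/F_2$ is constant on that set, and continuity gives the result. ∎

We also use the following *addition rule*. Let $F$ and $\chi$ be continuous, with $\chi$ non-zero on a dense set. If $F(t+y)\chi(t)=F(t)\chi(t+y)$ holds identically in $t$ for $y=y_1$ and for $y=y_2$, then it holds for $y=y_1+y_2$. This is immediate where $\chi(t+y_1)\ne0$, and follows elsewhere by continuity.

*Lemma 2.* If $m\ge3$, then Assumption 1 and Condition S imply that a factorization exists, with each $\chi_b$ non-zero on a dense set.

*Proof.* "Small" will mean lying in a fixed neighbourhood of the origin, which is shrunk finitely many times.

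*Step 1: factorization near the origin.* The function $K(t)=\log\varphi(t)$ is twice continuously differentiable for small $t$. By (5), for $a\in V_b$ the directional derivative $\partial_aK$ is invariant under shifts in $\mathcal N_{-b}$.

Let $a\in V_b$ and $a'\in V_c$, with $b\ne c$. Then $\partial_a\partial_{a'}K(t)$ is invariant under shifts in $\mathcal N_{-b}+\mathcal N_{-c}=\mathcal N$, so it depends on $t$ only through $\pi t$. It is unchanged if $a'$ is replaced by any vector with zero $b$-component and the same image under $\pi$. The corresponding statement holds for $a$. Hence

$$\partial_a\partial_{a'}K(t)=(\pi a)^TH_b(\pi t)\,\pi a'$$

for a matrix function $H_b$ that does not depend on $c$. Interchanging the derivatives gives $H_b=H_c^T$ for all $b\ne c$. As there are at least three blocks, all the $H_b$ equal one symmetric matrix function $H$.

The vector field $s\mapsto L_1^T\nabla K(L_2s)$ has Jacobian $H(s)$. It is therefore the gradient of a function $\Psi$ with $\Psi(0)=0$, and $\Psi(-s)=\overline{\Psi(s)}$ because $K(-t)=\overline{K(t)}$. All mixed derivatives of $K(t)-\Psi(\pi t)$ across blocks vanish. Consequently,

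$$G(t):=\varphi(t)\exp\{-\Psi(\pi t)\}=\prod_b\chi_b^0(t_b)\quad\text{for small }t,$$

with non-vanishing factors satisfying $\chi^0_b(0)=1$.

*Step 2: factorization on $\mathcal N$.* The function $G$ is defined whenever $\pi t$ is small, however large $t$ may be. For $\pi t$ and $\pi y$ small, (5) gives

$$G(t+v)G(t+y)=G(t)G(t+v+y)\qquad(v\in\mathcal N_{-b},\ y\in V_b). \tag{7}$$

Fix distinct blocks $b$ and $e$. Suppose that $t_e=0$, and that $\pi t$ and $z\in V_e$ are small. Apply (7) to block $e$, with $t+v=L_b\pi t$. This vector is small, so Step 1 gives

$$G(t+z)=G(t)\chi_e^0(z). \tag{8}$$

Now let $t$ be any vector with $\pi t$ small, and let $u\in\mathcal N$ satisfy $u_e=0$ and $u_b=t_b$. With $z=L_e\pi t$, we have $u+z-t\in\mathcal N_{-b}$. Apply (7) with $t+v=u+z$, and use (8) to cancel $\chi_e^0(z)$. This gives, for some fixed $\delta>0$,

$$G(u)G(t+y)=G(t)G(u+y)\qquad(y\in V_b,\ |y|<\delta). \tag{9}$$

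Let $\Omega$ be the set of $a\in V_b$ such that $a=u_b$ for some $u\in\mathcal N$ with $u_e=0$ and $\varphi(u)\ne0$. It contains 0, and it is dense by Assumption 1 and the presence of a third block. For $a\in\Omega$, choose such a $u$ and define

$$g_a(x)=G(u+x-a)/G(u)\qquad(x\in V_b,\ |x-a|<\delta).$$

Then (9) reads $G(t+y)=G(t)g_a(a+y)$ when $t_b=a$. Let $a,a'\in\Omega$ be within $\delta$ of each other, and use this relation at $t=u+a'-a$. We obtain

$$g_a(x)=g_a(a')g_{a'}(x)$$

wherever both sides are defined. Setting $x=a$ shows that $g_a(a')\neq0$.

The balls of radius $\delta/2$ centred in $\Omega$ cover $V_b$. On each overlap the functions $g_a$ differ by a non-zero constant. These constants multiply consistently on triple overlaps, as is seen by taking $x=a''$. Since $V_b$ is simply connected, the monodromy principle provides non-zero constants $k_a$, with $k_0=1$, such that the functions $k_ag_a$ agree on overlaps. They define a continuous function $\chi_b$ on $V_b$, with $\chi_b(0)=1$ and $\chi_b\ne0$ on $\Omega$. For $\pi t$ and $y\in V_b$ small,

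$$\chi_b(t_b)G(t+y)=G(t)\chi_b(t_b+y). \tag{10}$$

This holds first for $t_b\in\Omega$, and then in general by continuity. By Lemma 1, (10) and $\chi_b(0)=1$ determine $\chi_b$. Since $G(-t)=\overline{G(t)}$, it follows that $\chi_b$ is regular.

Put $\chi(t)=\prod_b\chi_b(t_b)$. By (10) and the addition rule, $G(t+y)\chi(t)=G(t)\chi(t+y)$ for all small $y\in\mathbb R^d$, when $\pi t$ is small. Lemma 1 gives $G=\chi$ for $\pi t$ small. In particular, $\varphi=\chi$ on $\mathcal N$.

*Step 3: factorization everywhere.* Let $v\in\mathcal N_{-b}$. The set $\pi\{\chi_b\ne0\}$ is open and dense in $\mathbb R^r$. So for a dense set of $t$ we can choose $y\in V_b$ with $t+y\in\mathcal N$ and $\chi_b(t_b+y)\ne0$. In (5), substitute $\varphi=\chi$ on $\mathcal N$, cancel $\chi_b(t_b+y)$ and multiply by $\chi_b(t_b)$. We obtain

$$\varphi(t+v,w)\chi(t)=\varphi(t,w)\chi(t+v). \tag{11}$$

By continuity this holds for all $t$, and by the addition rule it holds for all $v\in\mathcal N$.

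The sum of two open dense subsets of $\mathbb R^r$ is $\mathbb R^r$. Thus every $s$ equals $\pi t$ for some $t$ with $\chi(t)\ne0$. Put $\psi(s,w)=\varphi(t,w)/\chi(t)$. By (11), this does not depend on the choice of $t$. Using $t+L_1(s'-s)$ for $s'$ near $s$ shows that $\psi$ is continuous, and hence regular. Equation (6) holds where $\chi\ne0$, and therefore everywhere. ∎

Let $h(a,a')=\varphi(a^c+a'^e)$, for $a,a'\in V_b$, be the joint characteristic function of $(R_b,\tilde R_b)$. In any factorization, $\xi=\chi_b$ satisfies

$$h(a,a')\xi(a)\xi(a')=h(a,0)h(0,a')\xi(a+a'). \tag{12}$$

*Lemma 3.* In the setting of Lemma 2, every regular solution of (12) has the form $\chi_b(a)\exp(\mathrm i\ell\cdot a)$ with $\ell$ real. The factors in (6) are unique up to multipliers of this kind.

*Proof.* The product $h(a,0)h(0,a')$ is non-zero on a dense set. Hence

$$\xi(a+a')\chi_b(a)\chi_b(a')=\xi(a)\xi(a')\chi_b(a+a')$$

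for all $a,a'$. Near the origin, $\xi/\chi_b$ is thus regular and multiplicative, so it equals $\exp(\mathrm i\ell\cdot a)$. Using the displayed identity for arbitrary $a$ and small $a'$, Lemma 1 extends this conclusion to all of $V_b$.

It follows that two factorizations have products $\chi$ differing by a multiplier $\exp(\mathrm i\ell\cdot t)$. Both products equal $\varphi$ on $\mathcal N$, so $\ell$ is orthogonal to $\mathcal N$. The two functions $\psi$ then differ by the reciprocal multiplier. ∎

*Proof of Theorem 2.* Necessity is Theorem 1(b), and uniqueness is Lemma 3. For sufficiency, take the factorization of Lemma 2. For $b\geq1$,

$$E\exp(\mathrm ia\cdot Y_b-\mathrm ia'\cdot\tilde Y_b)=\varphi(a^c-a'^e)\varphi(a^e)\varphi(-a'^c)=\chi_b(a-a')\,\omega_b(a)\overline{\omega_b(a')},$$

where $\omega_b(a)=\chi_b(a)\chi_c(-L_c\pi a)\chi_e(-L_e\pi a)$. Similarly,

$$E\exp\{\mathrm i(s,w)\cdot Y_0-\mathrm i(s',w')\cdot\tilde Y_0\}=\psi(s-s',w-w')\,\omega_0(s)\overline{\omega_0(s')},$$

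where $\omega_0(s)=\chi_1(L_1s)\chi_2(L_2s)\chi_3(-L_3s)$.

These kernels are Hermitian. Applying Condition P to the real and imaginary parts of a trigonometric polynomial shows that they are positive semidefinite. Now $\omega_b(a)\neq0$ whenever $\varphi(a^c)\varphi(a^e)\ne0$, and $\omega_0(s)\ne0$ whenever $\varphi(L_1s-L_3s)\varphi(L_2s-L_3s)\ne0$. By Assumption 1, these events occur on dense sets. Dividing by the $\omega$ factors and using continuity shows that $\psi$ and each $\chi_b$ are positive definite. By Bochner's theorem they are characteristic functions. ∎

*Proof of Theorem 3(a).* Take the factorization of Lemma 2. We show that its factors are characteristic functions without using Condition P.

Under Assumption 2, $\varphi(t+v,w)$ extends to an entire function of $v\in\mathcal N+\mathrm i\mathcal N$. For $\theta\in\mathcal N$, let $P_\theta$ be the distribution with density proportional to $\exp(\theta\cdot X)$ relative to the observed one.

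We first claim that every linear subspace $M\subset\mathcal N$ contains a sequence $\theta_n$ such that $\mathrm{Var}_{\theta_n}(v\cdot X)\to0$ for all $v\in M$. Let $W$ be the projection of $X$ onto $M$. By Hölder's inequality, $E\exp(\beta|W|^2)<\infty$ for all $\beta>0$. Since $\theta\cdot W\le\beta|W|^2+|\theta|^2/(4\beta)$, we have $\log E\exp(\theta\cdot W)=o(|\theta|^2)$. The function

$$\log E\exp(\theta\cdot W)-|\theta|^2/n$$

therefore attains a maximum on $M$, at $\theta_n$ say. Its Hessian there is negative semidefinite, so $\mathrm{Var}_{\theta_n}(v\cdot X)\le2|v|^2/n$. This proves the claim.

Fix $b$, and let $M$ consist of the elements of $\mathcal N$ supported on blocks $c$ and $e$. For $t\in M$, substitution of (6) gives

$$\varphi(t+a^c+a'^e)\varphi(t)h(a,0)h(0,a')=\varphi(t+a^c)\varphi(t+a'^e)h(a,a').$$

Continue this identity analytically to $t=-\mathrm i\theta$, with $\theta\in M$. The characteristic function $h_\theta$ of $(R_b,\tilde R_b)$ under $P_\theta$ then satisfies

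$$h_\theta(a,a')h(a,0)h(0,a')=h_\theta(a,0)h_\theta(0,a')h(a,a'). \tag{13}$$

This remains true if $R_b$ and $\tilde R_b$ are centred under $P_\theta$. Taking logarithms near zero and differentiating in $a$ and $a'$ shows that $\mathrm{Cov}_\theta(R_b,\tilde R_b)$ does not depend on $\theta$.

The components of $R_b-\tilde R_b$ are contrasts from $M$, so their variances tend to zero along $\theta_n$. Since the covariance is fixed, the variances of $R_b$ and $\tilde R_b$ remain bounded. Along a subsequence, the centred pair therefore converges in distribution to a pair of the form $(U,U)$. By (13), the characteristic function of $U$ solves (12). Lemma 3 now shows that $\chi_b$ is a characteristic function.

It remains to treat $\psi$. Let $\varepsilon$ have characteristic function $\chi$. Its contrasts have the same joint distribution as those of $X$. As $a^c\cdot\varepsilon$ is the sum of $a\cdot\varepsilon$ and an independent term, $\varepsilon$ has a finite moment generating function everywhere. We may thus continue the identity $\varphi(t+v,w)=\psi(\pi t,w)\chi(t+v)$ to $v=-\mathrm i\theta$, with $\theta\in\mathcal N$.

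Under $P_\theta$, the characteristic function of $(X,Z)$ is then $\psi(\pi t,w)\chi^\theta(t)$. Here $\chi^\theta$ belongs to the distribution of $\varepsilon$ tilted by $\exp(\theta\cdot\varepsilon)$, whose blocks remain independent. Apply the claim with $M=\mathcal N$. For $a\in V_1$, the tilted variance of $a\cdot\varepsilon$ is at most that of $a^2\cdot\varepsilon$, where $a^2=a-L_2\pi a$, and so tends to zero. Taking $t=L_1s$, we find constants $\mu_n$ such that the characteristic function of $(S_1-\mu_n,Z)$ under $P_{\theta_n}$ converges to $\psi(s,w)$. Since $\psi$ is continuous, it is a characteristic function. ∎

*Proof of Theorem 3(b).* Put $k_u(x)=\prod_if_i(x_i-u)$. By (3), there is $\rho>0$ with $k_{-1}+k_1\ge2\sqrt{k_{-1}k_1}\ge2\rho k_0$. Hence

$$p(x,z)=\tfrac14\{k_{-1}(x)+k_1(x)\}+\tfrac12(-1)^z\rho\,k_0(x),\qquad z=0,1,$$

is a probability density. Its $X$-margin follows the basic model with $\eta=\pm1$. It has a factorization in which $\psi$ is the Fourier transform of a signed measure on $\{-1,0,1\}\times\{0,1\}$, with mass $-\rho/2$ at $(0,1)$. Condition S therefore holds, and Lemma 3 shows that the distribution is not structural. Other loadings are of no help, because $\mathrm{Cov}(X_i,X_j)=1$ for all $i\neq j$ forces them to be equal.

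Finally, $EF$ is a polynomial in the six masses of the signed measure. It vanishes when they form a probability vector, and hence whenever they sum to 1. ∎

*Proof of Theorem 4(a).* Necessity follows as in Theorem 1. Conversely, the basic model gives $\varphi(t)=\psi_1(\pi t)\chi(t)$, where $\psi_1$ and the $\chi_b$ are characteristic functions, non-zero on dense sets. Apply (4) with $u=t$ and $w'=0$, and cancel $\psi_1(\pi t)$. This gives (11), and hence (6) as in Step 3. The kernel of the stated pair is $\psi(s-s',w-w')\omega(s)\overline{\omega(s')}$, with $\omega(s)=\psi_1(s)\chi_1(L_1s)\chi_2(L_2s)$. Thus $\psi$ is positive definite, as in Theorem 2. Under Assumption 2, the last two paragraphs of the proof of Theorem 3(a) apply instead. ∎

*Proof of Theorem 4(b).* Given positive integers $a_1,\dots,a_n$ with sum $2\alpha$, it is NP-hard to decide whether some subset has sum $\alpha$ (Karp, 1972). For $I\subset\{1,\dots,n\}$ put $G_I(x)=\prod_{k\in I}(1+a_kx)$, and write $G$ for the full product. Let $\Gamma=G(1)$, $M=2\Gamma^2$ and

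$$Q(x)=1-\alpha x+Mx^2.$$

The coefficients of $G_I$ lie in $[1,\Gamma]$, and $2\alpha\le\Gamma$. In $QG_I$, the linear coefficient is $\sum_{k\in I}a_k-\alpha$, and the higher coefficients are at least $M-\alpha\Gamma>0$. In $Q^2G$, the linear coefficient is 0. The quadratic, cubic and higher coefficients are at least $2M-4\alpha^2$, $2\alpha(M-\Gamma)$ and $M^2-\Gamma^2(1+M)$, respectively, all of which are positive.

We may therefore let $Z$ and $W$ be independent and uniform on $\{0,1\}$, and let $X_1$ have conditional probability generating function proportional to $Q^{Z+W}G$. Put $X_2=X_1+W$. The resulting table can be computed in polynomial time. Its characteristic function is the product of a function of $(t_1+t_2,w)$ and a function of $t$, so (4) holds for $A=\{1,2\}$.

Suppose that $\sum_{k\in I}a_k=\alpha$. Give $\eta$, conditional on $Z$, a generating function proportional to $Q^ZG_I$. Independently, give $\varepsilon_1$, conditional on $W$, a generating function proportional to $Q^WG_{I^c}$, and put $\varepsilon_2=\varepsilon_1+W$. This is a structural representation.

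Conversely, in any structural representation $W=\varepsilon_2-\varepsilon_1$. The distribution of $X_1$ given $Z=z$ and $W=j$ is then $\mu_z*\nu_j$, where $\mu_z$ and $\nu_j$ are the conditional distributions of $\eta$ and $\varepsilon_1$. After a shift of location, the supports of $\mu_0$ and $\nu_0$ both have minimum 0. All four distributions are then finitely supported on the non-negative integers. By unique factorization of polynomials, the generating functions of $\mu_0$ and $\nu_0$ are proportional to $G_I$ and $G_{I^c}$ for some $I$. Those of $\mu_1$ and $\nu_1$ are proportional to $QG_I$ and $QG_{I^c}$. Both linear coefficients must be non-negative, which forces $\sum_{k\in I}a_k=\alpha$. ∎

*Proof of Theorem 4(c).* Let $m=d=3$, $\lambda=(1,1,1)$ and $Z$ be constant. Let $P_0$ be the structural distribution in which the latent and the errors have density proportional to $x^{-4}\sin^4(x/4)$. Its characteristic function $\varphi_0$ vanishes outside $[-1,1]^3$. Put $\tau=100\,(1,2,-4)$ and $dP=\{1+\cos(\tau\cdot x)\}\,dP_0$. Then

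$$\varphi(t)=\varphi_0(t)+\tfrac12\varphi_0(t+\tau)+\tfrac12\varphi_0(t-\tau),$$

which is supported on three cubes centred at $0$ and $\pm\tau$.

Let $A$ have two elements, and suppose that one side of (4) is non-zero. Its two arguments have the same coordinate sum over $A$, while $|\sum_{i\in A}\tau_i|\ge200$. They must therefore lie in the same cube, and so do the arguments on the other side. On that cube $\varphi$ is a multiple of a translate of $\varphi_0$, and (4) holds. This proves Condition S.

The distributions in Condition P involve $\varphi$ only at points with a zero coordinate or a zero coordinate sum. At such points $\varphi=\varphi_0$, so Condition P holds as well.

If $P$ were structural, $\varphi(\tau)\ne0$ would give $\psi(-100)\ne0$ and $\chi_1(100)\ne0$. Then $\varphi(100,0,0)\neq0$, which is false. ∎

*Proof of Theorem 5.* At the true $\lambda$, Theorem 1(b) shows that the joint distribution of the $(D_k,C_k)$ is invariant under changes of sign of the $D_k$. So each $p_b(\lambda)$ is a valid randomization $p$-value, and Bonferroni's inequality gives the level.

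For the power, put $\zeta_k(u,v)=\sin(u\cdot D_k)\exp(\mathrm iv\cdot C_k)$. Then $T_b(\lambda,\sigma)=\|n^{-1}\sum_k\sigma_k\zeta_k\|^2$ and $\|\zeta_k\|\le1$. Moreover, $E\zeta_k=0$ exactly when $A$ is symmetric. Since $\zeta_k$ is continuous in $\lambda$ and $\mathcal L$ is compact, the uniform law of large numbers shows that $\inf_\lambda\max_bT_b(\lambda,\mathbf1)$ has a positive limit under the stated alternatives. The average of $T_b(\lambda,\sigma)$ over $\sigma$ is at most $1/n$, so Markov's inequality gives $p_b(\lambda)\le1/\{nT_b(\lambda,\mathbf1)\}$. The power thus tends to 1. The last assertion follows from Theorem 3(a). ∎

*Proof of Theorem 6.* Under the null hypothesis, insert the true loadings and latent values. Then $\varphi_{\lambda,h}$ is the product in (6), with each factor replaced by its empirical version. Hence $\Delta_N$ is at most the sum of the norms of the estimation errors of $m+2$ empirical characteristic functions. This sum has mean at most $(m+2)/\sqrt N$. It changes by at most $2(m+2)/N$ when one subject is changed. The bounded differences inequality (McDiarmid, 1989) gives the level.

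In general, $\Delta_N+\|\hat\varphi-\varphi\|$ is at least the distance from $\varphi$ to the null hypothesis, and $\|\hat\varphi-\varphi\|\to0$ in probability. It suffices to show that distance zero implies that the null hypothesis holds. We use a standard shift-compactness argument (Parthasarathy, 1967).

If the distance is zero, some sequence of null distributions converges weakly to the distribution of $(X,Z)$. In each of them, centre $\eta$ at a median. Independence gives $P(|\varepsilon_i|>x)\le2P(|X_i|>x)$, so the errors are tight. The latents are then tight as well, because the loadings are bounded away from zero. Along a subsequence, the loadings and the distributions of $(\eta,Z)$ and of the blocks of errors all converge. Their limits give a structural representation with loadings in $\mathcal L$. ∎

*Calculations for the second example.* Let $\chi_1$ be the common characteristic function of the errors. Apply (4) with $t=u=0$, $w'=0$ and $v=(a,-a,0,\dots,0)$. For small $a$ and $w$, this gives

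$$\chi_1(w+a)\chi_1(w-a)=\chi_1(w)^2\chi_1(a)\chi_1(-a).$$

Differentiating the logarithm twice at $a=0$ shows that $(\log\chi_1)''$ is constant near zero. The errors therefore have the moments of a normal distribution, and so are normal.

In the normal case, (6) holds with $\chi_b(a)=\exp(-\tau^2a^2/2)$ and

$$\psi(s,w)=\exp[-\{s^2+2(d+\tau^2)sw+(d^2+d\tau^2+\sigma^2)w^2\}/2].$$

By Lemma 3, the distribution is structural exactly when this quadratic form is non-negative, that is, when $\sigma^2\ge\tau^2(d+\tau^2)$.
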